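\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.7cm,width=17cm,hmarginratio={1:1}]{geometry}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\TT}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{res}

\title{On $l$-hypermaps and the extended flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generating series of $l$-hypermaps is the restriction of a total descendant potential $\DD$ to one of its $l$ families of times. Huang and Yang found a closed formula for the $k$-point functions in that family. We give closed all-genus formulas for all the correlators of $\DD$, including those of the extended (logarithmic) flows. They follow from a matrix-resolvent formula that holds for every flow and every solution of the extended bigraded Toda hierarchy of any type $(p,q)$. We also obtain all descendant Gromov--Witten invariants of $\PP^1_{p,q}$.
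\end{abstract}

\maketitle

\section{Introduction}

An $l$-hypermap, $l\ge2$, is a closed oriented surface glued from white polygons and blue $l$-gons so that every edge separates the two colours. For $l=2$ one recovers ribbon graphs. Let $M^{[l]}_k(b_1,\dots,b_k;n)$ be the sum of $n^{\#\text{vertices}}/|{\rm Aut}|$ over connected $l$-hypermaps of all genera with labelled white faces of sizes $b_1,\dots,b_k$. Closed formulas for $k=1$ go back to \cite{HZ,Z}. For arbitrary $k$, a trace formula was found by Dubrovin and Yang \cite{DY1} when $l=2$, and by Huang and Yang \cite[Theorem~1]{HY1} for every $l$. For determinantal formulas for weighted Hurwitz numbers, which allow other hyperedge sizes, see \cite{ACEH,WY}.

Put $p=l-1$. By a theorem of Carlet, van de Leur, Posthuma and Shadrin \cite{CLPS}, these numbers are correlators of the total descendant potential $\DD({\bf T};\e)$ of the Hurwitz--Frobenius manifold $M_{0;1,l-1}$, calibrated as in \cite{HY1}. This potential depends on $l$ families of times $T^{a,j}$, $0\le a\le p$, $j\ge0$, and hypermaps account for the family $a=p$. Huang and Yang announce a future study of the families $a\ne0$ and leave aside the family $a=0$ of extended flows. The same family was the obstacle for $\PP^1$ in \cite{DY2}, where the question of including it was raised. In this paper we treat all $l$ families.

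It is convenient to make a triangular change of basis. With $H_j=1+\frac12+\dots+\frac1j$ and $H_0=0$, define vector fields $D_{a,j}$ by
\beq\label{times}
\e\frac{\p}{\p T^{0,j}}=\frac{D_{0,j}-\frac lpH_jD_{p,j-1}}{j!},\quad
\e\frac{\p}{\p T^{a,j}}=\frac{D_{a,j}}{p\,(\frac ap)_{j+1}}\ \ (0<a<p),\quad
\e\frac{\p}{\p T^{p,j}}=\frac{D_{p,j}}{(j+1)!},
\eeq
where $(z)_m$ is the rising factorial. Let $\langle D_{a_1,j_1}\cdots D_{a_k,j_k}\rangle$ be the value of $D_{a_1,j_1}\cdots D_{a_k,j_k}\log\DD$ at $\e=1$, $T^{0,0}=n$, and all other times zero. By homogeneity the genus can be read from the power of $n$. In this notation
$$
\langle D_{p,b_1-1}\cdots D_{p,b_k-1}\rangle=b_1\cdots b_k\,M^{[l]}_k(b_1,\dots,b_k;n).
$$

Write $z^{\underline s}=\Gamma(z+1)/\Gamma(z+1-s)$. The digamma function $\psi$ stands for its Stirling series,
$\psi(n+1)=\log n+\frac1{2n}-\sum_{g\ge1}\frac{B_{2g}}{2g}n^{-2g}$. For $m\ge0$ put
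\begin{align}
c_m(s,n)&=s^{\underline m}\,[v^m]\,(1+v)^n\Bigl(\frac{(1+v)^l-1}{lv}\Bigr)^{s-m}\ \in\QQ[s,n],\label{cm}\\
f_m(s,n)&=\frac1{l^mm!}\sum_{t=0}^m(-1)^{m-t}\binom mt\,\psi(n+lt+1)\,(n+lt)^{\underline s}.\label{fm}
\end{align}
For $d\in\ZZ$ and $1\le a\le p$, writing $s_m=(lm+d)/p$, put
\begin{align}
y_a(\lambda,n,d)&=\sum_{m\ge0,\ s_m\in\frac ap+\ZZ}\frac{c_m(s_m,n)}{\lambda^{s_m+1-a/p}},\label{ya}\\
y_0(\lambda,n,d)&=\sum_{m\ge0}\frac{f_m(lm-d,n)}{\lambda^{lm-d+1}}
+\sum_{m\ge0,\ s_m\in\ZZ}\frac{(\frac1p\p_sc_m-\p_nc_m)(s_m,n)}{\lambda^{s_m+1}}.\label{y0}
\end{align}
Define $l\times l$ matrices $R_a(\lambda)$, $0\le a\le p$, with indices $-1\le i,r\le p-1$, by
\beq\label{Rexp}
R_a(\lambda)_{i,r}=\begin{cases}y_a(\lambda,n+i,r-i-p),&r\ge0,\\ -n\,y_a(\lambda,n+i,-i),&r=-1.\end{cases}
\eeq
With $\p=\p_n$, set
\beq\label{M}
M_0(\lambda)=\p+R_0(\lambda),\qquad M_a(\lambda)=R_a(\lambda)\quad(a\ne0).
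\eeq
Thus the resolvent of the extended flows is a \emph{differential operator}. For an operator $\sum_mB_m\p^m$ with matrix coefficients we define $\Tr\sum_mB_m\p^m=\Tr B_0$. For $k\ge2$ consider
\beq\label{S}
-\sum_{\sigma\in S_k,\ \sigma(1)=1}
\frac{\Tr M_{a_{\sigma(1)}}(\lambda_{\sigma(1)})\cdots M_{a_{\sigma(k)}}(\lambda_{\sigma(k)})}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}
-\delta_{k,2}\,\delta_{a_1,0}\,\frac{\Tr R_0(\lambda_1)^2}{2(\lambda_1-\lambda_2)^2},
\eeq
where $\sigma(k+1)=\sigma(1)$. Let $\SSS^>_{a_1,\dots,a_k}(j_1,\dots,j_k)$ be the coefficient of $\prod_i\lambda_i^{-j_i-1}$ in the expansion of \eqref{S} for $|\lambda_1|\gg\dots\gg|\lambda_k|$. When all $a_i=0$, let $\SSS^<(j_1,\dots,j_k)$ be the same coefficient in the expansion for $|\lambda_1|\ll\dots\ll|\lambda_k|$. Both are finite sums.

\begin{theorem}\label{thm1}
Let $l\ge2$ and $k\ge2$. If $a_1\ne0$, then for arbitrary $a_2,\dots,a_k\in\{0,\dots,p\}$,
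\beq\label{mixed}
\langle D_{a_1,j_1}\cdots D_{a_k,j_k}\rangle=\SSS^>_{a_1,\dots,a_k}(j_1,\dots,j_k).
\eeq
If all the insertions are extended, then
\beq\label{pure}
\langle D_{0,j_1}\cdots D_{0,j_k}\rangle=\p^{k-1}\langle D_{0,j_1+\dots+j_k}\rangle
+\sum_{\emptyset\ne I\subset\{2,\dots,k\}}\p^{k-1-|I|}\,\SSS^<\Bigl(\sum_{i\notin I}j_i,\ (j_i)_{i\in I}\Bigr),
\eeq
where the inner sum includes $i=1$. Finally, with $y_{a,j}=[\lambda^{-j-1}]\,y_a(\lambda,n,-1)$,
\beq\label{one}
\langle D_{a,j}\rangle=\frac{y_{a,j+1}}{j+1+a/p}-\delta_{a,0}\,\frac{l\,y_{p,j}}{p\,(j+1)^2}.
\eeq
\end{theorem}

Since the $D_{a,j}$ commute, this covers every correlator of $\DD$. After the renumbering $i\mapsto p-i$, the matrix $\lambda^{-1}M_p$ is the matrix $M$ of \cite[Theorem~1]{HY1}, so the formula for hypermaps is the case $a_1=\dots=a_k=p$. The genus expansions of the new correlators are in general infinite, but they can be summed in closed form.

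\begin{cor}\label{cor1}
A correlator of $\DD$ with $r$ extended insertions is a polynomial with rational coefficients in $n$ and $\psi(n+1),\psi'(n+1),\dots,\psi^{(r-1)}(n+1)$.
\end{cor}

Theorem~\ref{thm1} is a special case of a statement about the extended bigraded Toda hierarchy, which we recall from Carlet \cite{C} (see \cite{CDZ,DZ} for $p=q=1$). Let $p,q\ge1$, $l=p+q$, $\p=\e\p_x$, $\TT=e^{\p}$, and
$$
L=\TT^p+u_{p-1}\TT^{p-1}+\dots+u_{-q}\TT^{-q}=P\TT^pP^{-1}=Q\TT^{-q}Q^{-1},
$$
where $P=1+O(\TT^{-1})$ and $Q$ is a power series in $\TT$. Let $\A$ be the ring of series $\sum_{m\ge0}\e^mg_m$, where $g_m$ is a differential polynomial in the $u_r$, $u_{-q}^{\pm1/q}$ and $\log u_{-q}$ with exactly $m$ derivatives. Give $u_r$, $\log u_{-q}$, $\p$, $\TT$, $\lambda$ the weights $p-r$, $0$, $0$, $1$, $p$. The operators
$$
L_\infty^s=P\TT^{ps}P^{-1}\ (ps\in\ZZ),\quad L_0^s=Q\TT^{-qs}Q^{-1}\ (qs\in\ZZ),\quad
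E_\infty=\p(P)P^{-1},\quad E_0=\p(Q)Q^{-1}
$$
are homogeneous and have coefficients in $\A$ \cite[\S2]{C}. For $j\in\ZZ$ put
$$
A_{0,j}=E_0L_0^j-E_\infty L_\infty^j,\qquad A_{a,j}=L_\infty^{j+a/p}\ \ (0<a\le p),\qquad A_{a,j}=L_0^{j+(l-a)/q}\ \ (p<a<l).
$$
For $j\ge0$ the operator $A_{0,j}$ is $2L^j\log L$. Let $A_+$ and $A_-$ be the parts of $A$ with nonnegative and with negative powers of $\TT$. The flows of the hierarchy are the commuting derivations
$$
D_\alpha L=[(A_\alpha)_+,L]=[-(A_\alpha)_-,L],\qquad \alpha=(a,j),\quad 0\le a<l,\quad j\ge0,
$$
and $D_{0,0}=\p$. The times are defined by \eqref{times} with $l/p$ replaced by $l/(pq)$, together with $\e\,\p/\p T^{a,j}=D_{a,j}/\bigl(q\,(\frac{l-a}q)_{j+1}\bigr)$ for $p<a<l$.

Put $h_\alpha=[\TT^0]A_\alpha$. A \emph{tau-function} of a solution satisfies $D_\alpha D_\beta\log\tau=\Omega_{\alpha\beta}$, where $\Omega_{\alpha\beta}\in\A$ is the homogeneous solution of
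\beq\label{Omega}
(\TT-1)\,\Omega_{\alpha\beta}=D_\alpha h_\beta
\eeq
of weight ${\rm wt}\,A_\alpha+{\rm wt}\,A_\beta$ \cite[\S5]{C}. The kernel of $\TT-1$ in $\A$ consists of the constants, so this solution is unique when the weight is positive. The only case of weight zero is covered by the rule $\Omega_{(0,0),\beta}=\frac{\p}{\TT-1}h_\beta$, which holds for all $\beta$.

For $-q\le i,r<p$ define
\beq\label{R}
R_a(\lambda)_{i,r}=\sum_{j\in\ZZ}\frac{\kappa_r(\TT^iA_{a,j})}{\lambda^{j+1}},\qquad
\kappa_r(A)=\begin{cases}[\TT^r](A_-L),&r\ge0,\\-[\TT^r](A_+L),&r<0,\end{cases}
\eeq
and define $M_a$, $\SSS^>$, $\SSS^<$ by \eqref{M} and \eqref{S}.

\begin{theorem}\label{thm2}
For all $p,q\ge1$ and every tau-function $\tau$ of the extended bigraded Toda hierarchy, formulas \eqref{mixed} and \eqref{pure} hold with $\langle D_{\alpha_1}\cdots D_{\alpha_k}\rangle$ read as $D_{\alpha_1}\cdots D_{\alpha_k}\log\tau$. The first term on the right of \eqref{pure} equals $\frac{\p^{k-1}}{\TT-1}h_{0,j_1+\dots+j_k}$.
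\end{theorem}

To apply Theorem~\ref{thm2} we use two known identifications, which we do not reprove.
\begin{itemize}
\item[(I)] $\DD$ is a tau-function for $(p,q)=(l-1,1)$. When $T^{0,0}=x$ and the other times vanish, $L=\TT^{l-1}+x\TT^{-1}$. The string equation holds: the difference
$\p_{T^{1,0}}\log\DD-\sum_{a,\,j\ge1}T^{a,j}\p_{T^{a,j-1}}\log\DD$ is a quadratic form in the $T^{a,0}$. See \cite[\S1 and Lemma~1]{HY1}, based on \cite{CLPS,Y}.
\item[(II)] The Gromov--Witten partition function of the orbifold line $\PP^1_{p,q}$, with Novikov variable $1$, is a tau-function with initial value $L=\TT^p+x+\frac\e2+\TT^{-q}$. The times $T^{0,j}$ correspond to the descendants of the unit. See \cite{DZ} for $p=q=1$, and \cite{MT,CL} and \cite[\S1]{HY2} in general.
\end{itemize}

\begin{theorem}\label{thm3}
With the explicit operators of Lemma~\ref{init1} below, formulas \eqref{mixed}, \eqref{pure} and \eqref{R} give all $k$-point correlators of $\DD$, $k\ge2$, at every point of the small phase space $\{T^{a,j}=0\text{ for }j\ge1\}$. With those of Lemma~\ref{init2}, they give all $k$-point descendant Gromov--Witten invariants of $\PP^1_{p,q}$, $k\ge2$, including descendants of the unit.
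\end{theorem}

In both cases the one-point correlators follow from the string equation.

\begin{remark}
The matrix-resolvent method is due to Bertola, Dubrovin and Yang \cite{BDY} (cf.~\cite{BE}), and the induction in Lemma~\ref{cyc} is theirs. For $q=1$ and no extended insertion, Theorem~\ref{thm2} is in substance the formula of Fu, Yang and Zuo \cite{FYZ}. Yang and Zhou \cite{YZ} developed the method for the extended Toda hierarchy in order to prove that its tau-functions are KP tau-functions. We know of no earlier trace formula containing derivatives along the extended flows. That these flows act on wave functions through $\lambda^j\p_x$ is visible in \cite{C,Mi}, and resembles the toroidal flows of \cite{IT}. For $\PP^1$, descendants of the unit were previously accessible through the equivariant operator formalism \cite{OP}, and genus by genus as open periods in topological recursion \cite{BN}.
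\end{remark}

Section~\ref{sec2} constructs the resolvents and evaluates them at the initial values. The theorems are proved in Section~\ref{sec3}. Section~\ref{sec4} contains examples, and an application to a conjecture of \cite{HY2}.

\section{Matrix resolvents and initial values}\label{sec2}

Consider the ring $\V=\A((\TT^{-1}))\times\A((\TT))$. It contains $\A[\TT^{\pm1}]$ diagonally, and $L$ is invertible in it. For $Z=(Z^\infty,Z^0)\in\V$ put $A(Z)=Z^\infty-Z^0$. The elements
$$
Z_0=(-E_\infty,-E_0),\qquad Z_a=(L_\infty^{a/p},0)\ \ (0<a\le p),\qquad Z_a=(0,-L_0^{(l-a)/q})\ \ (p<a<l)
$$
satisfy $A(Z_aL^j)=A_{a,j}$. Let $\V_-$ consist of those $Z$ for which $Z^\infty$ has only negative powers of $\TT$ and $Z^0$ has only nonnegative powers. Then $\V=\A[\TT^{\pm1}]\oplus\V_-$, and the component of $Z$ in $\V_-$ is $(A(Z)_-,-A(Z)_+)$.

\begin{lemma}\label{basis}
Every $Z\in\V$ has a unique expansion $Z=\sum_{r=-q}^{p-1}\sum_{m\le m_0}z_{r,m}\TT^rL^m$ with $z_{r,m}\in\A$. Moreover $z_{r,-j-1}=\kappa_r(A(ZL^j))$.
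\end{lemma}
\begin{proof}
The extreme coefficients of $L$ are invertible, so $\V_-L=\V_-\oplus\bigoplus_{r=-q}^{p-1}\A\TT^r$. The filtration of $\V$ by the $\V_-L^m$ is exhaustive, separated and complete. This gives existence and uniqueness.

The terms with $m\ge0$ lie in $\A[\TT^{\pm1}]$ and the others lie in $\V_-$. Hence $(A_-L,-A_+L)-\sum_rz_{r,-1}\TT^r\in\V_-$, where $A=A(Z)$. This is the formula for $j=0$. The general case follows by applying it to $ZL^j$.
\end{proof}

So $\V$ is a free left $\A((\lambda^{-1}))$-module with basis $\TT^{-q},\dots,\TT^{p-1}$, where $\lambda$ acts as right multiplication by $L$. Let $\rho(Z)$ be the matrix whose $i$th row holds the coordinates of $\TT^iZ$. Then $\rho(ZL)=\lambda\rho(Z)$, and $R_a=\rho(Z_a)$ by Lemma~\ref{basis}. If $Z\in\A[\TT^{\pm1}]$, then $\rho(Z)$ is polynomial in $\lambda$. If $Z\in\V_-$, then $\rho(Z)$ has no positive powers of $\lambda$, because $\TT^i\V_-\subset\V_-L$ for $-q\le i<p$. In particular this applies to $R_0$. For homogeneous $Z$, the entry $\rho(Z)_{i,r}$ has weight ${\rm wt}\,Z+i-r$.

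The matrix $U=\rho(\TT)$ is a companion matrix: $U_{i,r}=\delta_{r,i+1}$ for $i<p-1$, and $U_{p-1,r}=\lambda\delta_{r,0}-u_r$. Both $U$ and $U^{-1}$ are polynomial in $\lambda$, and
$$
J:=U^{-1}\p_\lambda U=-u_{-q}^{-1}\,e_{-q,0},
$$
where $e_{i,r}$ are the matrix units. For series in $\lambda$, the subscripts $\pm$ denote the polynomial part and the remainder, and $\res$ is the coefficient of $\lambda^{-1}$.

\begin{lemma}\label{lax}
For each flow $\alpha=(a,j)$ there is a matrix $G_\alpha$, independent of $\lambda$, such that $C_\alpha=G_\alpha-(\lambda^jR_a)_-$ satisfies, for all $b$,
\begin{gather}
[M_a(\lambda),M_b(\lambda)]=0,\qquad D_\alpha M_b=[C_\alpha,M_b],\label{comm}\\
\TT(R_b)\,U=UR_b-\delta_{b,0}\,\p(U),\qquad \TT(C_\alpha)\,U=UC_\alpha+D_\alpha U,\label{shift}\\
h_\alpha=\res\lambda^j\Tr(JR_a).\label{h}
\end{gather}
\end{lemma}
\begin{proof}
Put $B_\alpha=(-(A_\alpha)_-,(A_\alpha)_+)$ and $C_\alpha=\rho(B_\alpha)$. We have $B_\alpha\in\V_-$ and $B_\alpha+Z_aL^j\in\A[\TT^{\pm1}]$. So $C_\alpha$ has no positive powers of $\lambda$, and $C_\alpha+\lambda^jR_a$ is polynomial. Hence $C_\alpha$ has the stated form.

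Let $d$ be a derivation of $\A$ commuting with $\TT$, and let $B\in\V$ satisfy $dL=[B,L]$. The map $\nabla Z=dZ+ZB$ commutes with right multiplication by $L$. Therefore it acts on coordinate rows by $v\mapsto dv+v\rho(B)$. It also commutes with left multiplication by $\TT$, which acts on rows by $v\mapsto\TT(v)U$. This gives
\beq\label{zc}
\TT(\rho(B))\,U=U\rho(B)+dU.
\eeq
For two such pairs with $[d_1,d_2]=0$ we have $[\nabla_1,\nabla_2]Z=Z(d_1B_2-d_2B_1-[B_1,B_2])$, and the same computation holds in coordinates. So $[d_1-B_1,d_2-B_2]=0$ implies $[d_1-\rho(B_1),d_2-\rho(B_2)]=0$.

Apply this to the pairs $(\delta_{b,0}\p,-Z_b)$ and $(D_\alpha,B_\alpha)$. Equation \eqref{zc} gives \eqref{shift}. The operators $\delta_{b,0}\p+Z_b$ commute with each other, since their components are conjugates by $P$ or $Q$ of constant-coefficient operators. They commute with $D_\alpha-B_\alpha$ by \cite[\S3]{C}, where it is shown that $D_\alpha Y=[-(A_\alpha)_-,Y]$ for $Y=L_\infty^{1/p},\ \p-E_\infty$, and $D_\alpha Y=[(A_\alpha)_+,Y]$ for $Y=L_0^{1/q},\ \p-E_0$. This gives \eqref{comm}.

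Finally, $\res\lambda^j\Tr(JR_a)=-u_{-q}^{-1}\kappa_{-q}(A_\alpha)=h_\alpha$.
\end{proof}

We now compute the operators $A_{a,j}$ at the initial values.

\begin{lemma}\label{interp}
Let the coefficients of $L$ be polynomial in $x$. Suppose that $L^s=\sum_{r\ge0}g_r(s,x)\TT^{ps-r}$ for all positive integers $s$, with $g_r$ polynomial in $s$. Then for all $s\in\frac1p\ZZ$,
$$
L_\infty^s=\sum_rg_r\,\TT^{ps-r},\qquad E_\infty L_\infty^s=\sum_r\bigl(\p g_r-\tfrac1p\p_sg_r\bigr)\TT^{ps-r}.
$$
If $u_{-q}=1$, the same holds for $L_0^s$ and $E_0$, with $p$ replaced by $-q$ and $\TT^{-r}$ by $\TT^r$.
\end{lemma}
\begin{proof}
We can choose $P=\sum w_i\TT^{-i}$ with coefficients polynomial in $x$. Write $P^{-1}=\sum\bar w_i\TT^{-i}$. The coefficient of $\TT^{ps-r}$ in $P\TT^{ps}P^{-1}$ is $\sum_iw_i(x)\,\bar w_{r-i}(x+(ps-i)\e)$. It is polynomial in $s$, so it equals $g_r$. The operator $\p-\frac1p\p_s$ kills the second factor in each term, and what remains is the coefficient of $\p(P)\TT^{ps}P^{-1}=E_\infty L_\infty^s$. The proof for $Q$ is the same.
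\end{proof}

The identities in the next lemma are homogeneous if $x$ and $\e$ are given weight $l$, so we write them at $\e=1$, $x=n$. The \emph{symbol} of $\sum g_r(n)\TT^r$ is $\sum g_r(n)z^r$.

\begin{lemma}\label{init1}
Let $L=\Phi'(\TT)+n\TT^{-1}$, where $\Phi(z)=z^l/l+\cdots$ is a polynomial with constant coefficients and $\Phi(0)=0$. For $s\in\ZZ$,
\beq\label{L0}
L_0^s=e^{\Phi(\TT)}\,n^{\underline s}\,\TT^{-s}e^{-\Phi(\TT)},\qquad
E_0L_0^s=e^{\Phi(\TT)}\,\psi(n+1)\,n^{\underline s}\,\TT^{-s}e^{-\Phi(\TT)}.
\eeq
The symbol of $L_\infty^s$ is the expansion at $z=\infty$ of
\beq\label{Linf}
\sum_{m\ge0}s^{\underline m}\,\Phi'(z)^{s-m}\,[u^m]\,(1+u/z)^ne^{\Phi(z+u)-\Phi(z)-u\Phi'(z)},
\eeq
and $E_\infty L_\infty^s$ is obtained from it by Lemma~\ref{interp}. If $\Phi=z^l/l$, then
\beq\label{special}
L_\infty^s=\sum_{m\ge0}c_m(s,n)\TT^{ps-lm},\qquad E_0L_0^s=\sum_{m\ge0}f_m(s,n)\TT^{lm-s}.
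\eeq
\end{lemma}
\begin{proof}
Put $Y=n\TT^{-1}=\Gamma(n+1)\TT^{-1}\Gamma(n+1)^{-1}$. Then $[\TT,Y]=1$, so $L=e^{\Phi(\TT)}Ye^{-\Phi(\TT)}$. We may therefore take $Q=e^{\Phi(\TT)}\Gamma(n+1)$, which gives \eqref{L0}.

Next, $e^{uL}=e^{uY}e^{\Phi(\TT+u)-\Phi(\TT)}$ and $e^{uY}=\sum_m\binom nmu^m\TT^{-m}$. So for a positive integer $s$ the symbol of $L^s$ is
\beq\label{sym}
s!\,[u^s]\,(1+u/z)^ne^{\Phi(z+u)-\Phi(z)}.
\eeq
Separating the factor $e^{u\Phi'(z)}$ turns \eqref{sym} into \eqref{Linf}. The $m$th term of \eqref{Linf} is $O(z^{ps-lm/2})$. Hence each coefficient is polynomial in $s$, and Lemma~\ref{interp} applies.

For $\Phi=z^l/l$, put $u=zv$ in \eqref{sym} and expand the exponential. Its term of order $s-m$ contributes $c_m(s,n)z^{ps-lm}$. Lemma~\ref{interp} then gives the first formula in \eqref{special}. The second is the expansion of \eqref{L0}.
\end{proof}

\begin{lemma}\label{init2}
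Let $L=\TT^p+x+\frac\e2+\TT^{-q}$. Put $\varsigma(t)=\sinh(t/2)/(t/2)$ and
$$
\gamma_m(\mu,\nu)=[u^m]\ \varsigma(p\e u)^\mu\,\varsigma(q\e u)^\nu\,e^{u(x+(p\mu-q\nu+1)\e/2)}.
$$
Then
\begin{align*}
L_\infty^s&=\sum_{m,\nu\ge0}\frac{s^{\underline{m+\nu}}}{\nu!}\,\gamma_m(s-m-\nu,\nu)\,\TT^{ps-pm-l\nu},\\
L_0^s&=\sum_{m,\mu\ge0}\frac{s^{\underline{m+\mu}}}{\mu!}\,\gamma_m(\mu,s-m-\mu)\,\TT^{-qs+qm+l\mu},
\end{align*}
and $E_\infty L_\infty^s$, $E_0L_0^s$ are obtained from these by Lemma~\ref{interp}.
\end{lemma}
\begin{proof}
Put $X=x+\e/2$. Since $e^{-uX}\TT^me^{uX}=e^{m\e u}\TT^m$, differentiation in $u$ shows that
$$
e^{uL}=e^{uX}\exp\Bigl(\frac{e^{p\e u}-1}{p\e}\TT^p+\frac{1-e^{-q\e u}}{q\e}\TT^{-q}\Bigr).
$$
Thus $L^s=\sum_{m+\mu+\nu=s}\frac{s!}{\mu!\,\nu!}\gamma_m(\mu,\nu)\TT^{p\mu-q\nu}$ for positive integers $s$. Eliminate $\mu$ or $\nu$ and apply Lemma~\ref{interp}.
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{sec3}

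In Lemmas~\ref{two} and \ref{cyc} and in the proof of Theorem~\ref{thm2}, a prime denotes $\p_\lambda$, and $\equiv$ denotes equality modulo polynomials in $\lambda$. For a flow $\alpha=(a,j)$ put
$$
\chi_\alpha=\delta_{a,0}\lambda^j,\qquad \widetilde D_\alpha=D_\alpha-\chi_\alpha\p,\qquad V_\alpha=C_\alpha+\lambda^jR_a=G_\alpha+(\lambda^jR_a)_+.
$$
The matrix $V_\alpha$ is polynomial in $\lambda$, and $\widetilde D_\alpha$ preserves $\equiv$. By Lemma~\ref{lax},
\beq\label{tilde}
\widetilde D_\alpha R_0=[V_\alpha,R_0]-\p(V_\alpha),\qquad \TT(V_\alpha)\,U=UV_\alpha+\widetilde D_\alpha U.
\eeq

\begin{lemma}\label{two}
Let $\alpha=(a,j)$ and $i\ge0$. If $b\ne0$, then
\beq\label{two1}
\Omega_{\alpha,(b,i)}=\res\lambda^i\Tr(R_bC_\alpha').
\eeq
If $a=0$, then
\beq\label{two2}
\Omega_{\alpha,(0,i)}-\Omega_{(0,0),(0,i+j)}=\res\lambda^i\,\Theta_\alpha,\qquad
\Theta_\alpha:=\Tr(R_0V_\alpha')-\tfrac12\chi_\alpha'\Tr R_0^2.
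\eeq
\end{lemma}
\begin{proof}
We drop the index $\alpha$. Differentiating $\TT(C)=UCU^{-1}+(DU)U^{-1}$ in $\lambda$ gives
$$
\TT(C')=U\bigl(C'+DJ+[J,C]\bigr)U^{-1}.
$$
For $b\ne0$ we have $\TT(R_b)=UR_bU^{-1}$ and $DR_b=[C,R_b]$. Hence
$$
(\TT-1)\Tr(R_bC')=\Tr(R_b\,DJ)+\Tr([C,R_b]J)=D\Tr(JR_b).
$$
By \eqref{h}, the right side of \eqref{two1} satisfies \eqref{Omega}. It is homogeneous of the required positive weight, so \eqref{two1} follows.

Now let $a=0$. Write $R=R_0$ and $K=U^{-1}\p(U)$, a polynomial in $\lambda$. By \eqref{shift} and \eqref{tilde}, and because $\widetilde D$ depends on $\lambda$ through $\chi$,
$$
\TT(R)=U(R-K)U^{-1},\qquad \TT(V')=U\bigl(V'+\widetilde DJ-\chi'K+[J,V]\bigr)U^{-1}.
$$
Using $[V,R]\equiv\widetilde DR$ we get
\begin{align*}
(\TT-1)\Tr(RV')&\equiv\Tr(R\,\widetilde DJ)+\Tr([V,R]J)-\chi'\Tr(RK)\equiv\widetilde D\Tr(JR)-\chi'\Tr(RK),\\
(\TT-1)\Tr R^2&\equiv-2\Tr(RK).
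\end{align*}
So $(\TT-1)\Theta\equiv\widetilde D\Tr(JR)$. By \eqref{h}, $(\TT-1)\res\lambda^i\Theta=Dh_{0,i}-\p h_{0,i+j}$. Thus $\TT-1$ kills the difference of the two sides of \eqref{two2}. This difference has weight $p(i+j)$, so it vanishes if $i+j>0$. If $i=j=0$, then $V'=0$ and $\chi'=0$, and both sides are zero.
\end{proof}

Put $X_\alpha(\lambda)=\lambda^jM_a(\lambda)$, $W^>_\alpha=C_\alpha$ and $W^<_\alpha=C_\alpha+X_\alpha=V_\alpha+\chi_\alpha\p$. For either symbol $*\in\{>,<\}$, \eqref{comm} and the definition of $C_\alpha$ give
\beq\label{W}
D_\alpha M_b=[W^*_\alpha,M_b],\qquad W^*_\alpha(\lambda)=G_\alpha+\res_\mu\frac{X_\alpha(\mu)}{\mu-\lambda},
\eeq
where we expand in $|\lambda|\gg|\mu|$ if $*$ is $>$, and in $|\lambda|\ll|\mu|$ if $*$ is $<$. For flows $\alpha_2,\alpha_3,\dots$ define operators
$$
\Lambda^*_2=(W^*_{\alpha_2})',\qquad \Lambda^*_{k+1}=D_{\alpha_{k+1}}\Lambda^*_k-[W^*_{\alpha_{k+1}},\Lambda^*_k].
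$$

\begin{lemma}\label{cyc}
Expanding in $|\lambda_1|\gg\dots\gg|\lambda_k|$ if $*$ is $>$, and in the reverse order if $*$ is $<$, we have
$$
\Lambda^*_k(\lambda_1)=-\res_{\lambda_2}\cdots\res_{\lambda_k}\sum_{\sigma(1)=1}
\frac{X_{\alpha_{\sigma(2)}}(\lambda_{\sigma(2)})\cdots X_{\alpha_{\sigma(k)}}(\lambda_{\sigma(k)})}{\prod_{i=1}^k(\lambda_{\sigma(i)}-\lambda_{\sigma(i+1)})}.
$$
\end{lemma}
\begin{proof}
For $k=2$, differentiate \eqref{W} in $\lambda$. For the inductive step let $\alpha=\alpha_{k+1}$ and $\mu=\lambda_{k+1}$. Apply $D_\alpha-[W^*_\alpha(\lambda_1),\,\cdot\,]$ to one summand, using \eqref{W} on each factor. The terms with $G_\alpha$ cancel.

The other terms insert $X_\alpha(\mu)$ into one of the $k$ slots of the product. Let $\nu$ and $\tilde\nu$ be the spectral parameters to the left and to the right of a slot, with $\lambda_1$ standing at both ends. The coefficient of this insertion is
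$$
\frac1{\mu-\tilde\nu}-\frac1{\mu-\nu}=\frac{\nu-\tilde\nu}{(\nu-\mu)(\mu-\tilde\nu)}.
$$
It replaces the factor $\nu-\tilde\nu$ of the denominator by $(\nu-\mu)(\mu-\tilde\nu)$. Every summand for $k+1$ arises in this way exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $a_1\ne0$. The $\Lambda^>_k$ are matrices, free of $\p$. By \eqref{comm} and cyclicity of the matrix trace, $D_{\alpha_{k+1}}\Tr(M_{a_1}\Lambda^>_k)=\Tr(M_{a_1}\Lambda^>_{k+1})$. Starting from \eqref{two1} we obtain
\beq\label{mixed2}
D_{\alpha_1}\cdots D_{\alpha_k}\log\tau=\res\lambda^{j_1}\Tr(M_{a_1}\Lambda^>_k).
\eeq
By Lemma~\ref{cyc} this is \eqref{mixed}.

Now let all $a_i=0$, and put $F(\lambda)=\sum_{i\ge0}\lambda^{-i-1}D_{0,i}\log\tau$. We claim that for $k\ge2$ and $i\ge0$,
\beq\label{claim}
\res\lambda^i\,\widetilde D_{\alpha_k}\cdots\widetilde D_{\alpha_2}F=\SSS^<(i,j_2,\dots,j_k).
\eeq

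Equation \eqref{two2} says that $\widetilde D_{\alpha_2}F\equiv\Theta_{\alpha_2}$. Since $\Lambda^<_2=V'_{\alpha_2}+\chi'_{\alpha_2}\p$, we have $\Tr(M_0\Lambda^<_2)\equiv\Tr(R_0V'_{\alpha_2})$. Also $\chi'_{\alpha_2}=\res_\mu\mu^{j_2}(\lambda-\mu)^{-2}$ for $|\lambda|\ll|\mu|$. With Lemma~\ref{cyc}, this proves \eqref{claim} for $k=2$ and accounts for the last term of \eqref{S}.

Next,
$$
\Lambda^<_3=\widetilde D_{\alpha_3}V'_{\alpha_2}-[V_{\alpha_3},V'_{\alpha_2}]+\chi'_{\alpha_2}\,\p(V_{\alpha_3})
$$
is a matrix, free of $\p$ and polynomial in $\lambda$. By \eqref{tilde},
$$
\widetilde D_{\alpha_3}\Theta_{\alpha_2}\equiv\Tr([V_{\alpha_3},R_0]V'_{\alpha_2})+\Tr(R_0\,\widetilde D_{\alpha_3}V'_{\alpha_2})+\chi'_{\alpha_2}\Tr(R_0\,\p(V_{\alpha_3}))=\Tr(R_0\Lambda^<_3).
$$
If $\Lambda^<_k$ is a polynomial matrix, then so is $\Lambda^<_{k+1}=\widetilde D_{\alpha_{k+1}}\Lambda^<_k-[V_{\alpha_{k+1}},\Lambda^<_k]$, and \eqref{tilde} gives $\widetilde D_{\alpha_{k+1}}\Tr(R_0\Lambda^<_k)\equiv\Tr(R_0\Lambda^<_{k+1})$. Hence for all $k\ge3$,
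$$
\widetilde D_{\alpha_k}\cdots\widetilde D_{\alpha_2}F\equiv\Tr(R_0\Lambda^<_k)\equiv\Tr(M_0\Lambda^<_k).
$$
Lemma~\ref{cyc} now gives \eqref{claim}.

Finally,
$$
D_{0,j_1}\cdots D_{0,j_k}\log\tau=\res\lambda^{j_1}\prod_{i=2}^k\bigl(\widetilde D_{\alpha_i}+\lambda^{j_i}\p\bigr)F.
$$
Expand the product of these commuting operators, and let $I$ be the set of factors in which $\widetilde D_{\alpha_i}$ is chosen. By \eqref{claim} the result is \eqref{pure}. The term $I=\emptyset$ is $\p^{k-2}\Omega_{(0,0),(0,j_1+\dots+j_k)}$, which has the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By (I), Theorem~\ref{thm2} applies with $L=\TT^p+n\TT^{-1}$. By \eqref{special} and Lemma~\ref{interp},
$$
y_a(\lambda,n,d)=\sum_{j\in\ZZ}\lambda^{-j-1}[\TT^d]A_{a,j}.
$$
For this $L$ we have $\kappa_r(A)=[\TT^{r-p}]A$ if $r\ge0$, and $\kappa_{-1}(A)=-n[\TT^0]A$. So \eqref{R} becomes \eqref{Rexp}. This proves \eqref{mixed} and \eqref{pure}.

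For the one-point formula, note that
$$
D_\alpha h_{1,0}=[\TT^0]\,[-(A_\alpha)_-,L_\infty^{1/p}]=(\TT-1)\bigl([\TT^{-1}]A_\alpha\bigr).
$$
Hence $\langle D_{1,0}D_{a,j}\rangle=y_{a,j}$. At our point the string equation gives $\p_{T^{a,j}}\log\DD=\p_{T^{1,0}}\p_{T^{a,j+1}}\log\DD$. Substituting \eqref{times} we get \eqref{one}, first for $a\ne0$, and then for $a=0$ using $H_{j+1}-H_j=1/(j+1)$.
\end{proof}

The comparison with \cite{HY1} stated after Theorem~\ref{thm1} follows from $Z_p=L-(0,L)$. Indeed, this gives $\lambda^{-1}M_p=1-\rho((0,1))$, and expanding $L_0^s$ by \eqref{L0} gives the entries listed in \cite[Theorem~1]{HY1}.

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $g={\rm diag}(n,1,\dots,1)$, with $n$ in position $-1$. Since $\Lambda^>_k$ is a matrix, \eqref{mixed2} shows that \eqref{mixed} is unchanged when every $M_a$ is replaced by $gM_ag^{-1}$. For $a\ne0$ the coefficients of $gM_ag^{-1}$ lie in $\QQ[n]$. We claim that those of $gM_0g^{-1}-\p$ lie in $\mathcal P=\QQ[n]+\QQ[n]\,\psi(n+1)$.

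Only the terms coming from \eqref{fm} need attention. In row $i$ they are multiples of $\psi(n+t+1)(n+t)^{\underline s}$ with $t\in i+l\ZZ_{\ge0}$ and $s\ge t$. If $t\ge0$, such a term lies in $\mathcal P$, because $(n+t)^{\underline s}$ is divisible by $(n+1)\cdots(n+t)$. If $t=-1$, the term is in row $-1$, where it carries a factor $n$, and $n\psi(n)\in\mathcal P$. This settles all cases except $s=t=-1$. That case contributes $-\psi(n)e_{-1,-1}$, which combines with $g\p g^{-1}-\p=-\frac1ne_{-1,-1}$ to give $-\psi(n+1)e_{-1,-1}$. The claim follows.

In a product with $r$ factors $gM_0g^{-1}$, each $\psi$ is differentiated at most $r-1$ times. So the corollary holds for correlators with $k\ge2$ and at least one insertion that is not extended. For $k=1$ it follows from \eqref{one}. For the rest, write $\tau_{a,j}=\p/\p T^{a,j}$ and $\tau_{a,-1}=0$. The string equation gives
$$
\langle\tau_{0,j_1}\cdots\tau_{0,j_k}\rangle=\langle\tau_{1,0}\tau_{0,j_1+1}\tau_{0,j_2}\cdots\tau_{0,j_k}\rangle-\sum_{i=2}^k\langle\tau_{0,j_1+1}\cdots\tau_{0,j_i-1}\cdots\tau_{0,j_k}\rangle,
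$$
and we conclude by induction on $j_2+\dots+j_k$, using \eqref{times}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The statement on $\PP^1_{p,q}$ follows from (II), Theorem~\ref{thm2} and Lemma~\ref{init2}. For $\DD$ we must check that $L$ has the form of Lemma~\ref{init1} on the whole small phase space.

Let $L=\Phi'(\TT)+x\TT^{-1}$ and $1\le a\le p$. The $x$-dependent terms of $L_\infty^{a/p}$ have order at most $a-l<0$. So $(A_{a,0})_+=b(\TT)$, where $b(z)=z^a+\cdots$ is the polynomial part of $\Phi'(z)^{a/p}$. Then $D_{a,0}L=\e\,\frac{db}{dz}(\TT)$, and the family of such operators is preserved. This flow moves $u_{a-1}$ at a constant nonzero speed. It fixes $u_r$ for $r\ge a$, and by homogeneity it moves each remaining $u_r$ at a speed that is a polynomial in $u_{r+1},\dots,u_{p-1}$. Hence $u_0,\dots,u_{p-1}$ are polynomial coordinates on the space of $T^{1,0},\dots,T^{p,0}$, and Theorem~\ref{thm2} and Lemma~\ref{init1} apply at every point.
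\end{proof}

\section{Computations}\label{sec4}

Write $R_0=\sum_{m\ge0}R^{(m)}\lambda^{-m}$. For $k=2$, formula \eqref{pure} takes the symmetric form
\beq\label{k2}
\langle D_{0,i}D_{0,j}\rangle=\p\langle D_{0,i+j}\rangle-\frac12\res_\lambda\res_\mu\lambda^i\mu^j\Tr\Bigl(\frac{R_0(\lambda)-R_0(\mu)}{\lambda-\mu}\Bigr)^2,
\eeq
because the terms that depend on $R_0(\mu)$ alone do not contribute when $|\lambda|\ll|\mu|$. For $k=3$ and $j_1=j_2=j_3=1$ it gives
\beq\label{k3}
\langle D_{0,1}^3\rangle=\p^2\langle D_{0,3}\rangle-2\p\Tr R^{(1)}R^{(2)}+\Tr R^{(2)}\bigl(\p(R^{(1)})+[R^{(0)},R^{(1)}]\bigr).
\eeq

\subsection{Comparison with Gromov--Witten theory}

Take $p=q=1$ and $x=0$ in Lemma~\ref{init2}. Then $R^{(1)}=0$ and
$$
R^{(2)}=\Bigl(1-\frac{\e^2}{24}\Bigr)(e_{0,0}-e_{-1,-1})-\e\,(e_{0,-1}+e_{-1,0}).
$$
So \eqref{k2} gives
$$
\langle D_{0,2}^2\rangle-\p\langle D_{0,4}\rangle=-2-\frac{11}6\e^2-\frac1{288}\e^4.
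$$
The coefficient of $\e^4$ is a relation among invariants of $\PP^1$ of genus $2$ and degree $0$. In the usual notation for Hodge integrals, insert $\int_{\overline{\mathcal M}_{2,1}}\psi_1^2\lambda_2=\frac7{5760}$ and $\int_{\overline{\mathcal M}_{2,1}}\psi_1^3\lambda_1=\frac1{480}$, and use the string and dilaton equations. The relation then yields $\int_{\overline{\mathcal M}_{2,2}}\psi_1^2\psi_2^2\lambda_1=\frac5{576}$, which is the known value.

Now let $p,q$ be arbitrary and $a\ne0$. Put $\theta_a=a/p$ for $a\le p$ and $\theta_a=(l-a)/q$ otherwise. The entries of $\lambda^{-\theta_a}M_a$ are
$$
\sum_{s\in\theta_a+\ZZ}\lambda^{-s-1}\kappa_r(\TT^iL^s),
$$
where $L^s$ means $L^s_\infty$ or $L^s_0$. Here $\kappa_r$ just extracts a coefficient, up to sign, and $\p_xL^s=sL^{s-1}$. So this matrix depends only on $\lambda-x$. After the renumbering $i\mapsto p-i$, equation \eqref{shift} becomes the topological difference equation of \cite{HY2} in the variable $(\lambda-x)/\e$.

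The coefficient of $\lambda$ in $M_a$ comes from the leading term $\TT^{i+a}$ or $-\TT^{i+a-l}$ of $\TT^iZ_a$, and it is the matrix $K_a$ of \cite{HY2}. By the uniqueness statement \cite[Theorem~1]{HY2}, $\lambda^{-\theta_a}M_a$ is $\e^{1-\theta_a}$ times the matrix constructed there. Therefore Theorem~\ref{thm3} shows, for all $p$ and $q$, that the Gromov--Witten invariants of $\PP^1_{p,q}$ equal the coefficients predicted by \cite[Conjecture~1]{HY2}. That conjecture was proved in \cite{HY2} when $p=1$ or $q=1$.

\subsection{More computations}

We return to $\DD$, and write $\psi=\psi(n+1)$ and $\tau_{a,j}=\p/\p T^{a,j}$. For every $l$, formula \eqref{one} gives
$$
\langle\tau_{0,0}\rangle=n\psi-n-\tfrac12.
$$
This is the derivative of the Bernoulli correction term in the free energy of \cite{HY1}.

For $l=2$, formulas \eqref{one} and \eqref{k2} give
\begin{align*}
\langle\tau_{0,2}\rangle&=\tfrac12n^2\psi-\tfrac54n^2-\tfrac14n+\tfrac18
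=n^2\bigl(\tfrac12\log n-\tfrac54\bigr)+\tfrac1{12}+\cdots,\\
\langle\tau_{0,1}^2\rangle&=n\psi^2-(2n+1)\psi+n^2\psi'+n+\tfrac32
=n(\log^2n-2\log n+2)+\frac{1-2\log n}{12n}+\cdots.
\end{align*}
The terms displayed on the right are those of genus $0$ and $1$. They agree with the values computed from the principal hierarchy of $\PP^1$ and its genus one free energy $\frac1{24}\log(v_x^2-e^uu_x^2)-\frac u{24}$, at $v=0$, $e^u=n$.

For $l=3$, put $\beta(n)=n\psi(n+1)+\frac{n-1}2$. From \eqref{Rexp} and \eqref{one},
\begin{gather*}
R^{(0)}=-\psi(n)\,e_{-1,-1},\qquad R^{(1)}=\psi(n)\,e_{-1,1}+\tfrac n2\,e_{1,0}-n\psi(n+1)\,e_{0,-1},\\
R^{(2)}=\beta(n)\,e_{0,1}+\beta(n-1)\,e_{-1,0}-n\beta(n+1)\,e_{1,-1},\\
\langle D_{0,3}\rangle=(n^3+n)\psi+\tfrac5{12}n^3-\tfrac12n^2+\tfrac{25}{12}n-\tfrac12.
\end{gather*}
Then \eqref{k3} gives, in all genera,
\begin{align*}
\langle D_{0,1}^3\rangle={}&2n\psi^3+(9n-3)\psi^2+\bigl(\tfrac{15}2n-6\bigr)\psi+6n^2\psi\psi'\\
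&+(6n^2-3n+1)\psi'+(n^3+n)\psi''+\tfrac74(n-1).
\end{align*}
The poles at $n=0$ have cancelled, as Corollary~\ref{cor1} predicts. The genus zero part is $2n(\log n+\frac32)^3$, and the terms of order $n^0$ and $n^{-2}$ vanish, as they must in an expansion in $\e^2$.

\begin{thebibliography}{99}

\bibitem{ACEH} A. Alexandrov, G. Chapuy, B. Eynard, J. Harnad, Fermionic approach to weighted Hurwitz numbers and topological recursion. arXiv:1706.00958.

\bibitem{BE} M. Berg\`ere, B. Eynard, Determinantal formulae and loop equations. arXiv:0901.3273.

\bibitem{BDY} M. Bertola, B. Dubrovin, D. Yang, Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$. Physica D {\bf 327} (2016).

\bibitem{BN} G. Borot, P. Norbury, Loop equations for Gromov--Witten invariants of $\PP^1$. arXiv:1905.01890.

\bibitem{C} G. Carlet, The extended bigraded Toda hierarchy. J. Phys. A {\bf 39} (2006); arXiv:math-ph/0604024.

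\bibitem{CDZ} G. Carlet, B. Dubrovin, Y. Zhang, The extended Toda hierarchy. Mosc. Math. J. {\bf 4} (2004), 313--332.

\bibitem{CL} G. Carlet, J. van de Leur, Hirota equations for the extended bigraded Toda hierarchy and the total descendent potential of $\mathbb{CP}^1$ orbifolds. arXiv:1304.1632.

\bibitem{CLPS} G. Carlet, J. van de Leur, H. Posthuma, S. Shadrin, Enumeration of hypermaps and Hirota equations for extended rationally constrained KP. arXiv:2211.12259.

\bibitem{DY1} B. Dubrovin, D. Yang, Generating series for GUE correlators. Lett. Math. Phys. {\bf 107} (2017).

\bibitem{DY2} B. Dubrovin, D. Yang, On Gromov--Witten invariants of $\PP^1$. arXiv:1702.01669.

\bibitem{DZ} B. Dubrovin, Y. Zhang, Virasoro symmetries of the extended Toda hierarchy. Comm. Math. Phys. {\bf 250} (2004); arXiv:math/0308152.

\bibitem{FYZ} A. Fu, D. Yang, D. Zuo, The constrained KP hierarchy and the bigraded Toda hierarchy of $(M,1)$-type. arXiv:2306.09115.

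\bibitem{HZ} J. Harer, D. Zagier, The Euler characteristic of the moduli space of curves. Invent. Math. {\bf 85} (1986).

\bibitem{HY1} Z. Huang, D. Yang, On enumeration of $l$-hypermaps. arXiv:2509.11848.

\bibitem{HY2} Z. Huang, D. Yang, On Gromov--Witten invariants of $\PP^1$-orbifolds and topological difference equations. arXiv:2504.16375.

\bibitem{IT} T. Ikeda, K. Takasaki, Toroidal Lie algebras and Bogoyavlensky's $2+1$-dimensional equation. Int. Math. Res. Not. (2001).

\bibitem{Mi} T. Milanov, Hirota quadratic equations for the extended Toda hierarchy. Duke Math. J. {\bf 138} (2007).

\bibitem{MT} T. Milanov, H.-H. Tseng, The spaces of Laurent polynomials, Gromov--Witten theory of $\PP^1$-orbifolds, and integrable hierarchies. J. Reine Angew. Math. {\bf 622} (2008).

\bibitem{OP} A. Okounkov, R. Pandharipande, The equivariant Gromov--Witten theory of $\PP^1$. Ann. of Math. {\bf 163} (2006).

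\bibitem{WY} Z. Wang, C. Yang, Diagonal tau-functions of 2D Toda lattice hierarchy, connected $(n,m)$-point functions, and double Hurwitz numbers. arXiv:2210.08712.

\bibitem{Y} D. Yang, Analytic theory of Legendre-type transformations for a Frobenius manifold. Comm. Math. Phys. {\bf 405} (2024).

\bibitem{YZ} D. Yang, J. Zhou, From Toda hierarchy to KP hierarchy. SIGMA {\bf 21} (2025), 068; arXiv:2311.06506.

\bibitem{Z} D. Zagier, On the distribution of the number of cycles of elements in symmetric groups. Nieuw Arch. Wisk. {\bf 13} (1995).

\end{thebibliography}

\end{document}
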